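\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[unicode=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\CalG}{\mathcal{G}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lebesgue}{\boldsymbol{\lambda}}

\begin{document}

\title{A short proof of the $L^p$ sampling bounds\\ for the Fourier-analytic Barron space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
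  We consider the recovery of Barron functions $f : [0,1]^d \to \R$ of smoothness $\sigma > 0$
  from $m$ point values. Voigtlaender determined the optimal worst-case error $s_m$ in $L^p$
  up to logarithmic factors, using compressive sensing and sparse trigonometric approximation.
  We give a short, elementary proof of his theorem, with a smaller logarithmic factor.
  For $p \in [1,\infty]$ and $q = \max\{p,2\}$, we show that
  \[
    m^{-\frac{1}{q} - \frac{\sigma}{d}}
    \lesssim s_m
    \lesssim [\ln(e+m)]^{3/q} \cdot m^{-\frac{1}{q} - \frac{\sigma}{d}} ,
  \]
  with constants depending on $d$ and $\sigma$ alone.
  The sampling set for the upper bound consists of a grid and of random points.
  The grid is handled by Taylor's theorem, and the random points by Hoeffding's inequality
  and a union bound, as in the margin bounds for voting classifiers.
\end{abstract}

\section{Introduction}
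\label{sec:Introduction}

Barron \cite{Barron} showed that a function whose Fourier transform has a finite first moment
can be approximated by shallow neural networks at a rate that does not depend on the dimension.
Binev, Bonito, DeVore, and Petrova \cite{BBDP} asked how accurately such a function is determined
by $m$ optimally placed samples. Voigtlaender \cite{Voigtlaender} answered this question up to
logarithmic factors, for every smoothness and every $L^p$ norm.

His upper bound rests on two substantial theorems. One concerns sparse trigonometric approximation
in the uniform norm, and the other concerns compressive sensing in bounded orthonormal systems.
In this paper we prove his result without either of them.
Apart from textbook analysis, the only tool is Hoeffding's inequality.

\subsection{Definition of the Barron space and sampling numbers}
\label{sub:Definitions}

Throughout, we fix $d \in \N$ and $\sigma \in (0,\infty)$ and write $\Omega := [0,1]^d$.

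\begin{definition}\label{def:Barron}
  The \emph{Barron space} $B^\sigma(\Omega)$ consists of the functions $f : \Omega \to \R$ for which
  \[
    \| f \|_{B^\sigma} := \inf_F \int_{\R^d} (1 + |\xi|)^\sigma \, |F(\xi)| \, d\xi
  \]
  is finite. The infimum runs over all integrable $F : \R^d \to \CC$ with
  \begin{equation}
    f(x) = \int_{\R^d} F(\xi) \, e^{2 \pi i \langle x, \xi \rangle} \, d\xi
    \qquad \forall \, x \in \Omega .
    \label{eq:Representation}
  \end{equation}
  We denote the closed unit ball of this space by $U$.
\end{definition}

Every $f \in U$ is continuous and satisfies $|f| \leq 1$.
A translation of $f$ multiplies $F$ by a function of modulus one.
Our results therefore hold verbatim on the cube $[-\frac12,\frac12]^d$ used in \cite{Voigtlaender}.

\begin{definition}\label{def:SamplingNumbers}
  For $m \in \N$ and $p \in [1,\infty]$, the \emph{sampling numbers} of $B^\sigma(\Omega)$ are
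  \[
    s_m(B^\sigma; L^p)
    := \inf_{x_1,\dots,x_m \in \Omega} \,\,
       \inf_{T : \R^m \to L^p(\Omega)} \,\,
       \sup_{f \in U} \,
       \| f - T(f(x_1),\dots,f(x_m)) \|_{L^p} ,
  \]
  where $T$ ranges over all maps, linear or not.
\end{definition}

The following standard lemma (see \cite[Chapter~4]{NovakWozniakowski}) lets us work only with
functions that vanish at the sampling points. Its short proof is in Appendix~\ref{sec:Appendix}.

\begin{lemma}\label{lem:Radius}
  For finite $X \subset \Omega$, let
  $\rho_p(X) := \sup \{ \| f \|_{L^p} \colon f \in U, \ f|_X = 0 \}$. Then
  \[
    \inf_{|X| \leq m} \rho_p(X)
    \leq s_m(B^\sigma; L^p)
    \leq 2 \inf_{|X| \leq m} \rho_p(X) .
  \]
\end{lemma}

\subsection{Main result}
\label{sub:MainResult}

\begin{theorem}\label{thm:Main}
  There are constants $C_1, C_2 > 0$, depending only on $d$ and $\sigma$, such that
  for all $m \in \N$ and $p \in [1,\infty]$, and with $q := \max\{p,2\}$,
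  \[
    C_2 \cdot m^{-(\frac{1}{q} + \frac{\sigma}{d})}
    \leq s_m(B^\sigma; L^p)
    \leq C_1 \cdot [\ln(e+m)]^{3/q} \cdot m^{-(\frac{1}{q} + \frac{\sigma}{d})} .
  \]
\end{theorem}

\begin{remark*}
  1) The main theorem of \cite{Voigtlaender} (Theorem~1.4 there) is the same statement with
  the exponent $(4 + 8\frac{\sigma}{d})/q$ in place of $3/q$.
  It thus follows from Theorem~\ref{thm:Main}.

  \medskip

  2) The lower bound extends to randomized algorithms, as in \cite{Voigtlaender}.
  We include the argument at the end of Section~\ref{sec:LowerBounds}.

  \medskip

  3) Our reconstruction map returns any element of $U$ that fits the data.
  We make no claim about its computational cost or about the optimality of the exponent $3/q$.
\end{remark*}

\begin{proof}
  Combine Theorems~\ref{thm:Upper} and~\ref{thm:Lower}.
\end{proof}

\subsection{Discussion of related work}
\label{sub:RelatedWork}

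\subsubsection{Results related to sampling numbers}

The proof in \cite{Voigtlaender} first localizes $f$ so that it has a good Fourier series.
This series is approximated by a sparse trigonometric polynomial using \cite{DeVoreTemlyakov},
and the polynomial is recovered using \cite[Corollary~12.34]{FoucartRauhut}.
A dyadic decomposition of the cube then carries the resulting $L^2$ estimate up to the boundary.
For $p > 2$, the $L^2$ reconstruction is merged with a second one, designed for H\"older spaces.

Jahn, Ullrich, and Voigtlaender \cite{JUV} developed the $L^2$ argument into a general bound for
sampling numbers in terms of best $n$-term approximation.
For weighted Wiener spaces, the periodic relatives of $B^\sigma$, the sparse approximation can be
measured in the Wiener norm instead, which makes that step easier \cite{Krieg,MSU}.
See \cite{Moeller} for a recent account, and \cite{DRT} for systems that satisfy only a lower
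Riesz inequality. These upper bounds all use a restricted isometry or universal discretization
theorem, and such theorems require considerable work.
Haviv and Regev \cite{HavivRegev} prove one by random sparsification at many scales.
Burstein, Iosevich, and Krause \cite{BIK} recently obtained a sharper one for flat orthogonal
transforms, through a relative-entropy argument across amplitude levels.

We also work level by level, but we need much less than a restricted isometry.
Our functions vanish at the sampling points, so it suffices that these points \emph{hit}
certain sets. No empirical norm has to be estimated.

\subsubsection{Results related to learning theory}

The first two steps in the proof of Lemma~\ref{lem:ConvexHull} adapt the margin argument of
Schapire, Freund, Bartlett, and Lee \cite{SFBL}, in the form without margin errors due to
Breiman \cite{Breiman}. The random sparsification in that argument is Maurey's empirical method
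\cite{Pisier}, which also underlies \cite{Barron}.
Estimates of the same type as Lemma~\ref{lem:ConvexHull} follow, with heavier tools, from the
fast rates of Srebro, Sridharan, and Tewari \cite{SST}.
Treating the residual of one approximation method by a second method is likewise a familiar device;
see \cite{KNU} for a recent use in sampling recovery.

Our contribution is the observation that the margin argument, applied to the
\emph{interpolation errors} of plane waves, gives the entire upper bound at once.

\subsection{Proof techniques and structure of the paper}
\label{sub:ProofTechniques}

Section~\ref{sec:UpperBounds} proves the upper bound.
A function $f \in U$ is, up to a constant factor, an average of damped plane waves.
We bound $f$ under the assumption that it vanishes on two sets, each of size about $m$.
\begin{itemize}
  \item The first set is a grid. Vanishing there, $f$ equals its own interpolation error,
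        and so it is an average of the interpolation errors of the waves.
        Each of these is uniformly of size $m^{-\sigma/d}$.

  \item The second set is random. An average of uniformly bounded functions from a family of
        polynomial size, if it vanishes there, has $L^2$ norm at most $m^{-1/2}$ times their
        common bound, up to logarithms.
\end{itemize}
The second fact requires neither orthogonality nor periodicity, so the boundary of the cube
needs no special treatment. Since the same function is small in $L^\infty$ and in $L^2$,
H\"older's inequality covers every $p$.

Section~\ref{sec:LowerBounds} proves the lower bound. It uses the sums of bump functions from
\cite{Voigtlaender}, whose Barron norms we estimate through a Sobolev norm.

\subsection{Notation}
\label{sub:Notation}

We write $A \lesssim B$ if $A \leq C B$ for a constant $C$ depending only on $d$ and $\sigma$.
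In particular, $C$ never depends on $p$. We use the convention $1/\infty = 0$.
The symbol $|\cdot|$ stands for the Euclidean norm or for cardinality,
$\lebesgue$ for Lebesgue measure, and $\conv$ for the convex hull.
For $u : \Omega \to \R$, we put $\| u \|_\infty := \sup_{x \in \Omega} |u(x)|$ and abbreviate
$\{ x \in \Omega \colon u(x) > t \}$ by $\{ u > t \}$.
The Fourier transform is $\widehat{g}(\xi) = \int_{\R^d} g(x) e^{-2\pi i \langle x,\xi \rangle} \, dx$.

\section{Upper bounds}
\label{sec:UpperBounds}

We first treat the random points, then the Barron space and the grid.
We use Hoeffding's inequality \cite[Theorem~2]{Hoeffding} in the following form:
if $W_1,\dots,W_k$ are independent random variables with values in $[-1,1]$ and common mean $w$, then
\begin{equation}
  \PP \Big( \Big| \frac{1}{k} \sum_{j=1}^k W_j - w \Big| > t \Big) \leq 2 e^{-k t^2/2}
  \qquad \forall \, t > 0 .
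  \label{eq:Hoeffding}
\end{equation}

\subsection{Sampling points for a convex hull}
\label{sub:ConvexHull}

\begin{lemma}\label{lem:ConvexHull}
  Let $n \in \N$ and $K \geq 3$, and let $\CalG$ be a set of at most $K$ measurable functions
  $\Omega \to [-1,1]$. Then there is $Y \subset \Omega$ with $|Y| \leq n$ and the following property.
  If a measurable $f : \Omega \to \R$ vanishes on $Y$ and satisfies $\| f - g \|_\infty \leq n^{-1/2}$
  for some $g \in \conv \CalG$, then
  \[
    \| f \|_{L^2} \leq 16 \, \ln(e+n) \, \sqrt{\frac{\ln K}{n}} .
  \]
\end{lemma}

\begin{proof}
  Put $L := \ln(e+n) \geq 1$ and $b := (\ln K)/n \geq 1/n$.
  For $k \in \{1,\dots,n\}$, let $t_k := 3 \sqrt{L/k}$, and let $\CalG_k$ be the set of averages
  $(g_1 + \dots + g_k)/k$ with $g_1,\dots,g_k \in \CalG$. Note that $|\CalG_k| \leq K^k$.

  \medskip\noindent
  \textbf{Step~1 (Choosing the points):}
  Let $Y$ consist of $n$ independent uniform points in $\Omega$.
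  A fixed set of measure greater than $2kb$ is disjoint from $Y$ with probability at most
  $e^{-2kbn} = K^{-2k}$. We apply this to the sets $\{ |h| > t_k \}$ with $h \in \CalG_k$.
  Since $\sum_{k \geq 1} K^k K^{-2k} \leq \frac12$, we can fix $Y$ such that,
  for all $k \leq n$ and $h \in \CalG_k$,
  \begin{equation}
    |h| \leq t_k \text{ on } Y
    \qquad \Longrightarrow \qquad
    \lebesgue \{ |h| > t_k \} \leq 2kb .
    \label{eq:Hitting}
  \end{equation}

  \noindent
  \textbf{Step~2 (Bounding the level sets of $f$):}
  Let $f$ and $g$ be as in the statement, and fix $k \leq n$.
  Draw $g_1,\dots,g_k \in \CalG$ independently, using the coefficients of the convex combination
  $g$ as probabilities. Let $h \in \CalG_k$ be their average, and let $D := \{ |h - f| > t_k \}$.
  Since $\| f - g \|_\infty \leq \sqrt{L/k}$, inequality \eqref{eq:Hoeffding} gives,
  for every $x \in \Omega$,
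  \[
    \PP(x \in D)
    \leq \PP \big( |h(x) - g(x)| > 2 \sqrt{L/k} \, \big)
    \leq 2 e^{-2L}
    = \frac{2}{(e+n)^2}
    < \frac{1}{2n} .
  \]
  Hence $\EE \big[ \, |D \cap Y| + n \, \lebesgue(D) \big] < 1$.
  Some realization of $h$ therefore has $D \cap Y = \varnothing$ and $\lebesgue(D) < 1/n \leq kb$.
  As $f$ vanishes on $Y$, this $h$ satisfies $|h| \leq t_k$ on $Y$.
  Thus \eqref{eq:Hitting} yields
  \begin{equation}
    \lebesgue \{ |f| > 2 t_k \}
    \leq \lebesgue \{ |h| > t_k \} + \lebesgue(D)
    \leq 3kb .
    \label{eq:LevelSets}
  \end{equation}

  \noindent
  \textbf{Step~3 (Summing over the levels):}
  Let $u_k := (2t_k)^2 = 36 L/k$. We have $f^2 \leq 4 \leq u_1$, so \eqref{eq:LevelSets} implies
  \begin{align*}
    \| f \|_{L^2}^2
    = \int_0^{u_1} \lebesgue \{ f^2 > u \} \, du
    & \leq u_n + \sum_{k=2}^n (u_{k-1} - u_k) \cdot 3kb \\
    & = \frac{36 L}{n} + 108 \, L b \sum_{k=2}^n \frac{1}{k-1}
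      \leq 252 \, L^2 b .
  \end{align*}
  The last step uses $1/n \leq b$ and $\sum_{k=2}^n \frac{1}{k-1} \leq 1 + \ln n \leq 2L$.
\end{proof}

\subsection{Plane waves and their interpolation errors}
\label{sub:PlaneWaves}

Let $\CalA$ consist of the zero function and the damped plane waves
\[
  a_{\xi,\theta}(x) := (1 + |\xi|)^{-\sigma} \cos(2\pi \langle x,\xi \rangle + \theta),
  \qquad \xi \in \R^d, \ \theta \in [0,2\pi) ,
\]
regarded as functions on $\Omega$. Polynomially many of them suffice to approximate all of $U$.

\begin{lemma}\label{lem:Dictionary}
  For every $\delta \in (0,1]$ there is a set $\CalD \subset \CalA$ with
  $|\CalD| \lesssim \delta^{-(d+1+d/\sigma)}$ such that each $f \in U$ satisfies
  $\| f/2 - g \|_\infty \leq \delta$ for some $g \in \conv \CalD$.
\end{lemma}

\begin{proof}
  If $|\xi| > \delta^{-1/\sigma}$, then $\| a_{\xi,\theta} \|_\infty \leq \delta$,
  and we replace $a_{\xi,\theta}$ by $0$.
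  Otherwise, we round the coordinates of $(\xi,\theta)$ towards zero to multiples of $c \delta$. Since
  \[
    \| a_{\xi,\theta} - a_{\xi',\theta'} \|_\infty
    \leq (\sigma + 2\pi \sqrt{d}) \, |\xi - \xi'| + |\theta - \theta'| ,
  \]
  this changes $a_{\xi,\theta}$ by at most $\delta$, provided $c = c(d,\sigma) > 0$ is small enough.
  The set $\CalD$ of all replacements contains $0$ and has the stated size.

  Given $f \in U$, choose $F$ as in \eqref{eq:Representation} such that the measure
  $d\nu := \frac12 (1+|\xi|)^\sigma |F(\xi)| \, d\xi$ has mass at most $1$.
  Writing $F(\xi) = |F(\xi)| e^{i \theta(\xi)}$ and taking real parts, we get
  \[
    \frac{f(x)}{2} = \int_{\R^d} a_{\xi,\theta(\xi)}(x) \, d\nu(\xi)
    \qquad \forall \, x \in \Omega .
  \]
  Substituting for each wave its replacement changes the integral by at most $\delta$.
  The new integral lies in $\conv \CalD$, with any missing mass assigned to $0 \in \CalD$.
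\end{proof}

Next we construct the grid. From now on, let $r := \lceil \sigma \rceil$.

\begin{lemma}\label{lem:Grid}
  There is $\kappa = \kappa(d,\sigma) > 0$ with the following property.
  For every $N \in \N$, there are a set $Z \subset \Omega$ with $|Z| \leq (rN)^d$ and a linear map $Q$
  from $C(\Omega)$ to the bounded measurable functions on $\Omega$ such that
  \begin{enumerate}
    \item[(i)] $Qu = u$ whenever $u$ vanishes on $Z$;
    \item[(ii)] $\| Qu \|_\infty \leq \kappa \, \| u \|_\infty$ for all $u \in C(\Omega)$;
    \item[(iii)] $\| Qa \|_\infty \leq \kappa \, N^{-\sigma}$ for all $a \in \CalA$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Tensor-product Lagrange interpolation at the nodes $\{ 0, \frac1r, \dots, \frac{r-1}{r} \}^d$
  is a bounded linear operator on $C([0,1]^d)$, of norm $\Lambda = \Lambda(d,r)$, say.
  It reproduces all polynomials of degree less than $r$.
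  Divide $\Omega$ into $N^d$ cubes of side length $1/N$, assigning each point of a common face
  to just one of them, and use the rescaled interpolation operator on each cube.
  Let $Z$ be the set of all nodes, and let $Qu$ be $u$ minus its piecewise interpolant.
  Then (i) holds.

  For each of the cubes $I$ and each polynomial $P$ of degree less than $r$, we have
  \[
    |Qu| \leq (1 + \Lambda) \sup_{I} |u - P| \qquad \text{on } I .
  \]
  The choice $P = 0$ gives (ii).
  Now let $u(x) = \cos(2\pi \langle x,\xi \rangle + \theta)$.
  The argument of the cosine varies by at most $2\pi \sqrt{d} \, |\xi| / N$ on $I$,
  so Taylor's theorem for the cosine provides $P$ with $\sup_I |u - P| \lesssim (|\xi|/N)^r$.
  Together with (ii) and $r \geq \sigma$, this shows
  \[
    \| Qu \|_\infty \lesssim \min \big\{ 1, (|\xi|/N)^r \big\} \leq (|\xi|/N)^\sigma .
  \]
  Dividing by $(1 + |\xi|)^\sigma$ gives (iii).
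\end{proof}

\subsection{Upper bounds for \texorpdfstring{$L^p$}{Lp} sampling numbers}
\label{sub:LpUpperBounds}

\begin{theorem}\label{thm:Upper}
  For all $m \in \N$ and $p \in [1,\infty]$, and with $q := \max\{p,2\}$,
  \[
    s_m(B^\sigma; L^p) \lesssim m^{-\sigma/d} \cdot \big( \ln^3(e+m) \big/ m \big)^{1/q} .
  \]
\end{theorem}

\begin{proof}
  For $m \leq r^d$, the trivial bound $s_m(B^\sigma;L^p) \leq 1$ suffices.
  Otherwise, let $N \in \N$ be maximal with $(r^d + 1) N^d \leq m$, and put $n := N^d$.
  Then $n \leq m \lesssim n$.

  Take $Z$ and $Q$ from Lemma~\ref{lem:Grid}, and take $\CalD$ from Lemma~\ref{lem:Dictionary}
  with $\delta := N^{-\sigma} n^{-1/2}$. By (iii), the functions in
  \[
    \CalG := \{ \kappa^{-1} N^\sigma \, Qa \colon a \in \CalD \}
  \]
  take values in $[-1,1]$. Apply Lemma~\ref{lem:ConvexHull} to $\CalG$ with $K := |\CalD| + 2$,
  noting that $\ln K \lesssim \ln(e+n)$.
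  With the resulting set $Y$, let $X := Y \cup Z$, so that $|X| \leq m$.

  Suppose that $f \in U$ vanishes on $X$, and choose $g \in \conv \CalD$ with
  $\| f/2 - g \|_\infty \leq \delta$. By (i),
  \[
    f_0 := \frac{N^\sigma}{2\kappa} \, f = \kappa^{-1} N^\sigma \, Q(f/2) .
  \]
  By (ii), the function $f_0$ is uniformly within $N^\sigma \delta = n^{-1/2}$ of
  $\kappa^{-1} N^\sigma \, Qg \in \conv \CalG$. It also vanishes on $Y$. Therefore
  \[
    \| f_0 \|_\infty \leq 2
    \qquad \text{and} \qquad
    \| f_0 \|_{L^2} \lesssim \big( \ln^3(e+n) \big/ n \big)^{1/2} .
  \]
  H\"older's inequality now gives
  \[
    \| f_0 \|_{L^p}
    \leq \| f_0 \|_{L^q}
    \leq \| f_0 \|_{L^2}^{2/q} \, \| f_0 \|_\infty^{1 - 2/q}
    \lesssim \big( \ln^3(e+n) \big/ n \big)^{1/q} .
  \]
  Thus $\rho_p(X) \lesssim n^{-\sigma/d} \, (\ln^3(e+n)/n)^{1/q}$,
  and the claim follows from Lemma~\ref{lem:Radius}.
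\end{proof}

\section{Lower bounds}
\label{sec:LowerBounds}

\begin{theorem}\label{thm:Lower}
  For all $m \in \N$ and $p \in [1,\infty]$,
  \[
    s_m(B^\sigma; L^p) \gtrsim m^{-\frac{\sigma}{d} - \frac{1}{\max\{p,2\}}} .
  \]
\end{theorem}

\subsection{Preparations}
\label{sub:Preparations}

Fix a real-valued $\varphi \in C_c^\infty(\R^d)$ with support in $(0,1)^d$ and $\int \varphi = 1$.
Then $\| \varphi \|_{L^p} \geq 1$ for every $p$.
The next proof uses Barron's way of bounding Fourier moments by Sobolev norms
\cite[Section~IX]{Barron}.

\begin{lemma}\label{lem:Bumps}
  Let $N \in \N$, let $\varnothing \neq J \subset \{0,\dots,N-1\}^d$,
  and let $\varepsilon_j \in \{\pm 1\}$ for $j \in J$.
  Then $\psi(x) := \sum_{j \in J} \varepsilon_j \, \varphi(Nx - j)$ satisfies
  \[
    \| \psi \|_{L^p} \geq \big( |J| / N^d \big)^{1/p}
    \qquad \text{and} \qquad
    \| \psi \|_{B^\sigma} \lesssim N^\sigma \, |J|^{1/2} .
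  \]
\end{lemma}

\begin{proof}
  The summands have disjoint supports in $\Omega$, which gives the first estimate.
  For the second, write $\psi(x) = g(Nx)$ with $g := \sum_{j \in J} \varepsilon_j \, \varphi(\cdot - j)$.
  Then \eqref{eq:Representation} holds for $\psi$ with $F(\xi) = N^{-d} \, \widehat{g}(\xi/N)$.
  Fix $\ell \in \N$ with $2\ell > \sigma + d/2$, so that
  $(1+|\eta|)^\sigma (1 + 4\pi^2 |\eta|^2)^{-\ell}$ is square integrable on $\R^d$.
  By the Cauchy--Schwarz inequality and Plancherel's theorem,
  \[
    \| \psi \|_{B^\sigma}
    \leq N^\sigma \int_{\R^d} (1 + |\eta|)^\sigma \, |\widehat{g}(\eta)| \, d\eta
    \lesssim N^\sigma \, \| (1 - \Delta)^\ell g \|_{L^2(\R^d)} .
  \]
  Since the supports are disjoint, the last norm equals
  $|J|^{1/2} \, \| (1-\Delta)^\ell \varphi \|_{L^2(\R^d)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Lower}}
\label{sub:LowerBoundProof}

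Let $X \subset \Omega$ with $|X| \leq m$, and put $N := \lceil (4m)^{1/d} \rceil$,
so that $4m \leq N^d \lesssim m$.
At least $m$ of the $N^d$ open cubes $(j + (0,1)^d)/N$ in $\Omega$ contain no point of $X$.
Let $J$ index $k$ of these, where $1 \leq k \leq m$.
The function $\psi$ from Lemma~\ref{lem:Bumps}, with any signs, vanishes on $X$. Hence
\[
  \rho_p(X)
  \geq \frac{\| \psi \|_{L^p}}{\| \psi \|_{B^\sigma}}
  \gtrsim m^{-\sigma/d} \, k^{-1/2} \, (k/m)^{1/p} .
\]
Take $k = m$ if $p \leq 2$ and $k = 1$ if $p > 2$, and apply Lemma~\ref{lem:Radius}.
\hfill$\square$

\begin{remark*}
  The averaging argument of \cite[Theorem~3.2]{Voigtlaender} extends this bound to the worst-case
  expected error of randomized algorithms. Here the points and the map $T$ are drawn at random,
  and the expected number of points is at most $m$.

  Keep $N$ as above, and let $\psi$ have independent uniform signs.
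  Let $J$ index all cubes if $p \leq 2$, and one uniformly random cube if $p > 2$.
  With probability at least $\frac12$, the algorithm uses at most $2m$ points and so misses
  at least half of the cubes. Fix such a realization of the algorithm.
  Reversing the signs on the missed cubes changes neither the samples nor the distribution of $\psi$.
  By the triangle inequality, the mean error over $\psi$ is thus at least the mean $L^p$ norm of
  $\psi$ on the missed cubes, which is at least $\frac12 (|J|/N^d)^{1/p}$.
  Scaling $\psi$ into $U$ by Lemma~\ref{lem:Bumps} and averaging over the algorithm
  gives the bound of Theorem~\ref{thm:Lower}.
\end{remark*}

\appendix

\section{Postponed proof of Lemma~\ref{lem:Radius}}
\label{sec:Appendix}

Let $X = \{x_1,\dots,x_m\}$, with repetitions allowed.
If $f \in U$ vanishes on $X$, then $f$ and $-f$ both have the sample vector $0$. For every $T$,
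\[
  2 \, \| f \|_{L^p} \leq \| f - T(0) \|_{L^p} + \| -f - T(0) \|_{L^p} ,
\]
which proves the first inequality.
For the second, let $T(y)$ be some element of $U$ with sample vector $y$ if one exists,
and let $T(y) := 0$ otherwise. If $f \in U$ has sample vector $y$, then $(f - T(y))/2$ belongs to $U$
and vanishes on $X$. Hence $\| f - T(y) \|_{L^p} \leq 2 \rho_p(X)$.
\hfill$\square$

\end{document}
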